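\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Ot}{\widetilde O}
\newcommand{\Gc}{\mathcal G}
\newcommand{\Hc}{\mathcal H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\title{Majority cycles in random partial orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a finite poset, say that $x$ beats $y$ if $x$ precedes $y$ in more than half of the linear extensions. Fishburn discovered in 1974 that this relation can have cycles, and their frequency has since been studied by simulation and by exhaustive enumeration. We determine this frequency asymptotically. The proportion of $n$-element posets with a majority cycle converges to an explicit constant, which is neither $0$ nor $1$: it is about $1.65\%$. More precisely, the cycles of a random poset are disjoint triangles with high probability, and their number has a mixed Poisson limit. The proof encodes linear extensions by pairs of Young diagrams. This writes each majority margin as a difference of two scores plus a small correction, and a local limit theorem for the scores shows how often the correction creates a cycle.
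\end{abstract}

\noindent\textbf{Keywords:} linear extension, random poset, majority cycle, Young diagram, local limit theorem, method of moments.

\section{Linear extension majority cycles}

Majority voting among the linear extensions of a poset goes back to Kislitsyn's work on sorting~\cite{Kis}. It is a natural way to rank objects about which only some comparisons are known.

\begin{definition}
For distinct elements $x,y$ of a finite poset, let $p(x,y)$ be the proportion of linear extensions in which $x$ precedes $y$. We write $x\to y$ if $p(x,y)>1/2$. A \emph{majority cycle} is a directed cycle of the relation $\to$.
\end{definition}

Kislitsyn speculated that $\to$ is always transitive, and Fishburn~\cite{Fis} found a counterexample. Cycles first appear with nine elements~\cite{GF}. They also occur in posets of height two~\cite{EFG} and in interval orders~\cite{BFW}; see~\cite{CP} for a survey.

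How common are they? Gehrlein~\cite{Geh} estimated their frequency by simulation. De~Loof, De~Baets, and De~Meyer~\cite{DDD} counted the posets with a cycle up to $13$ elements, and Gupta~\cite{Gup} has examined the posets with $14$ elements. We know of no earlier asymptotic result. In particular, it appears to have been open whether the proportion of posets with a cycle tends to $0$, tends to $1$, or does neither. We answer this question in terms of the following constants.

\begin{definition}\label{def:nu}
Put
\[
\alpha=\sum_{h\ge1}\frac{h}{2^h-1},\qquad
\alpha'=\sum_{h\ge2}\frac{\binom h2}{2^h-1},\qquad
\kappa=\sum_{h>j\ge1}\frac{j(h-j)}{(2^h-1)(2^j-1)},
\]
and let $\beta=\alpha'/\alpha$ and $\nu_0=\kappa^2/(4\pi\sqrt3\,\alpha^2)$. For real $g$, and with $G$ a standard Gaussian variable, define
\[
\nu(g)=\nu_0\sum_{\substack{k\in\mathbb Z^3\\k_1+k_2+k_3=0}}
e^{-2\pi^2\beta^2|k|^2}\,\E\big[(1-u_k)e^{-u_k}\big],
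\qquad
u_k=\frac{\pi^2|k|^2}{2}\Big(\frac{2\beta G}{\sqrt3}-g\Big)^2 .
\]
\end{definition}

\begin{remark}
One has $\alpha\approx2.7440$, $\alpha'\approx2.1776$, $\kappa\approx1.6495$, and $\nu_0\approx0.0166$. The term $k=0$ of the sum equals $1$, and $|(1-u)e^{-u}|\le1$ for $u\ge0$. Since $4\pi^2\beta^2>24$, it follows that $|\nu(g)/\nu_0-1|<10^{-9}$ for all $g$. So $\nu$ is very nearly constant.
\end{remark}

Here is our main result. ``With high probability'' means with probability tending to $1$.

\begin{theorem}\label{thm:main}
Choose a poset with $n$ elements uniformly at random, either among labelled posets or among isomorphism classes. Let $Z_n$ be its number of majority cycles.
\begin{enumerate}
\item With high probability, the majority cycles are pairwise disjoint and have length $3$, and the relation $\to$ is transitive if and only if $Z_n=0$.
\item For every integer $j\ge0$,
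\[
\Prob(Z_n=j)\longrightarrow\int_{\mathbb R}e^{-\nu(g)}\,\frac{\nu(g)^j}{j!}\,\frac{e^{-g^2/2}}{\sqrt{2\pi}}\,dg .
\]
\end{enumerate}
In particular, the proportion of posets with a majority cycle converges to
\[
1-\E\, e^{-\nu(G)}\approx0.0165 .
\]
\end{theorem}

The proof is completed in Section~\ref{sec:poisson}. The following earlier works are the closest to it.
\begin{itemize}
\item Kleitman and Rothschild~\cite{KR} showed that almost every poset has three layers. This is our starting point.
\item Brightwell~\cite{Bri}, and Brightwell, Pr\"omel, and Steger~\cite{BPS}, counted the linear extensions of random layered orders. The constant $\eta$ below appears in their work, and our encoding refines their count. Korshunov~\cite{Kor} showed that almost every poset has a pair with $p(x,y)=1/2+o(1)$. For cycles we need $p(x,y)$ up to an error $o(n^{-3})$.
\item Gilmer and Kopparty~\cite{GK}, and Berkowitz~\cite{Ber}, proved local limit theorems for subgraph counts. In Section~\ref{sec:llt} we use their decoupling argument, and Berkowitz's idea of expanding a small part of the phase to high order.
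\end{itemize}

An informal count explains why the limit is nontrivial. After scaling, the margin $p(x,y)-p(y,x)$ is a difference of two scores plus a correction of order $1/n$. The scores are spread over a range of order $\sqrt n$. A cycle needs three scores within about $1/n$ of each other, and there are about $n^3(n^{-3/2})^2=1$ such triples. We now construct these scores.

\section{An expansion for the majority margins}\label{sec:exp}

A \emph{three-layer order} on $\{1,\dots,n\}$ consists of an ordered partition $(A,B,C)$ and of arbitrary sets of relations $a<b$ and $b<c$, with $a\in A$, $b\in B$, $c\in C$. All of $A$ lies below all of $C$. Writing $s=|B|$, the number of such structures is
\[
\sum_s\binom ns2^{(s+1)(n-s)} .
\]
By the theorem of Kleitman and Rothschild~\cite{KR} (see also~\cite{BPS}), the number of labelled posets is asymptotic to this sum. In a uniform three-layer order, with high probability $A$ and $C$ are the sets of minimal and maximal elements, so the poset determines the layers. The two models are therefore at total variation distance $o(1)$.

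Pr\"omel~\cite{Pro} proved that the number of unlabelled posets is asymptotic to the number of labelled ones divided by $n!$. Each class has at most $n!$ labellings, so the labelled and unlabelled models give laws on isomorphism classes at distance $o(1)$. Thus it suffices to study uniform three-layer orders.

Let $n_A,n_B,n_C$ be the sizes of the layers, and put
\[
M=\frac{n_A+n_C}2,\qquad g_n=\frac{n_A-n_C}{\sqrt{2M}} .
\]
The weights in the sum above show that $n_B-n/2$ is tight. Given $n_B$, the size $n_A$ is binomial with parameter $1/2$, so $g_n$ is asymptotically standard Gaussian. From now on we \emph{fix the layers}, and we assume that
\begin{equation}\label{eq:sizes}
n_B=n/2+O(1),\qquad g_n\to g\in\mathbb R .
\end{equation}
For $u,v$ in adjacent layers, put $\xi_{uv}=\xi_{vu}=1$ if they are incomparable, and $-1$ otherwise. These are independent uniform signs. The \emph{row} of an element is the family of signs incident to it.

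We call a quantity \emph{negligible} if it is $O(n^{-j})$ for every $j$. An event has \emph{overwhelming probability} if its complement has negligible probability. We write $F=\Ot(s)$ if $\|F\|_p\le n^{o(1)}s$ for every fixed $p$. In this case Markov's inequality shows that, for fixed $\eps>0$ and $p$, and for any $\sigma$-field $\Gc$, the bounds
\[
|F|\le n^\eps s,\qquad \E(|F|^p\mid\Gc)\le(n^\eps s)^p
\]
hold with overwhelming probability. We also use Bonami's inequality~\cite[Chapter~9]{OD}: a polynomial $F$ of degree $d$ in independent uniform signs satisfies
\begin{equation}\label{eq:bonami}
\|F\|_p\le(p-1)^{d/2}\|F\|_2\qquad(p\ge2).
\end{equation}
In particular, $F=\Ot(\|F\|_2)$ when the degree is bounded.

\medskip
Consider now a linear extension. List $A$ from last to first as $a_1,a_2,\dots$, and list $B$ and $C$ from first to last as $b_1,b_2,\dots$ and $c_1,c_2,\dots$. The sets
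\[
\lambda=\{(i,j):a_i\text{ comes after }b_j\},\qquad
\mu=\{(i,j):c_i\text{ comes before }b_{n_B+1-j}\}
\]
are Young diagrams, and each of their cells corresponds to an incomparable pair. Conversely, take three orders of the layers and two diagrams whose cells all correspond to incomparable pairs. These data come from at most one linear extension, and from exactly one if $|\lambda|+|\mu|<n_B$. The condition on the cells has indicator
\[
2^{-|\lambda|-|\mu|}\,W,\qquad\text{where}\quad W=\prod_{\text{cells}}(1+\xi).
\]

Put $\eta=\sum_\lambda2^{-|\lambda|}$, $\mathcal N=\eta^2n_A!\,n_B!\,n_C!$, and $L=\lceil30\log n\rceil$. Let $\lambda,\mu$ be independent, each with law $2^{-|\lambda|}/\eta$, and let the orders of the three layers be uniform and independent. We write $\langle\,\cdot\,\rangle$ for the expectation over these data, restricted to the event $|\lambda|+|\mu|\le L$. The signs are not averaged in $\langle\,\cdot\,\rangle$.

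Since $\sum_\lambda(3/4)^{|\lambda|}<\infty$, the event $|\lambda|+|\mu|>L$ has probability $O((2/3)^L)=O(n^{-12})$. Also, $W$ has mean $1$ over the signs. So with high probability there are at most $n^{-10}\mathcal N$ linear extensions with $|\lambda|+|\mu|>L$. Then, simultaneously for all functions $f$ of the data with $|f|\le1$,
\begin{equation}\label{eq:encode}
\Big|\frac1{\mathcal N}\sum_{\text{extensions}}f-\langle Wf\rangle\Big|\le n^{-10}.
\end{equation}
For $x,y$ in the same layer, let $\sgn(x,y)$ be $1$ if $x$ comes before $y$, and $-1$ otherwise. Our task is to expand $\langle W\sgn(x,y)\rangle$.

A \emph{pattern} $H$ is a graph whose vertices have types $A$, $B$, $C$ and whose edges join adjacent types. It has at most two \emph{roots}. Its other vertices, called \emph{free}, are not isolated, and $v(H)$ denotes their number. We write $t_H$, $t_H(x)$, or $t_H(x,y)$ for the average of $\prod_{\text{edges}}\xi$ over the injective type-preserving maps which send the roots to the indicated elements.

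Fix $\lambda,\mu$, and fix the positions of one or two elements in their layer. Expanding the product shows that the average of $W$ over the remaining choices is
\begin{equation}\label{eq:subsets}
\sum_{\text{sets $S$ of cells}}t_{H(S)} .
\end{equation}
Here $H(S)$ has the fixed elements as roots, the other rows and columns which meet $S$ as free vertices, and $S$ as its set of edges.

\begin{lemma}\label{lem:trunc}
For a fixed pattern, $t_H=\Ot(n^{-v(H)/2})$. For fixed $v_0$, the terms of~\eqref{eq:subsets} with more than $v_0$ free vertices have sum $\Ot(n^{-(v_0+1)/2})$, uniformly for $|\lambda|+|\mu|\le L$.
\end{lemma}

\begin{proof}
Let $v=v(H)\le2L$. There are at least $(n/5)^v$ maps. At most $v!$ of them give the same monomial, since the monomial determines the image of the set of free vertices. Thus $\|t_H\|_2\le(5v/n)^{v/2}$, and the first claim follows from~\eqref{eq:bonami}.

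For $v\ge1$, there are at most $(2L)^v$ choices of $v$ free rows and columns. Together with the roots, they span at most $\min(L,(v+2)^2)\le3v\sqrt L$ cells. By~\eqref{eq:bonami}, the terms with $v$ free vertices have total $L^p$ norm at most
\[
(2L)^v(2\sqrt p)^{3v\sqrt L}(10L/n)^{v/2}=\big(n^{-1/2+o(1)}\big)^v,
\]
where the $o(1)$ does not depend on $v$. Now sum over $v>v_0$.
\end{proof}

Reversing the order exchanges $A$ and $C$, so it is enough to study a layer $V\in\{B,C\}$. We use the following notation.
\begin{itemize}
\item For $V=B$, put $\Gamma=A\cup C$ and $V'=A$. Let $d_x^-$ and $o^-_{xy}$ be the averages of $\xi_{ux}$ and $\xi_{ux}\xi_{uy}$ over $u\in A$. Let $d_x^+$ and $o^+_{xy}$ be the same averages over $u\in C$. Define
\begin{align*}
D(x,y)&=\frac{Mn_B}{\alpha}\langle W\sgn(x,y)\rangle,\\
\rho_x&=M(d^-_x-d^+_x)+\beta M\big((d^-_x)^2-(d^+_x)^2\big),\\
K_{xy}&=\frac{\kappa}{2\alpha}\Big(o^-_{xy}(d^-_x-d^-_y)-o^+_{xy}(d^+_x-d^+_y)\Big)
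-\frac\alpha2\big(d^-_xd^+_y-d^+_xd^-_y\big).
\end{align*}
Put $\theta_u=\frac{2\beta M}{(n_B-1)n_A}$ for $u\in A$, and $\theta_u=-\frac{2\beta M}{(n_B-1)n_C}$ for $u\in C$.
\item For $V=C$, put $\Gamma=V'=B$. Let $d_x$ and $o_{xy}$ be the corresponding averages over $u\in B$. Put $\theta_u=2\beta/(n_C-1)$, and define
\[
D(x,y)=\frac{n_Bn_C}{\alpha}\langle W\sgn(x,y)\rangle,\quad
\rho_x=n_B(d_x+\beta d_x^2),\quad
K_{xy}=\frac{\kappa n_B}{\alpha n_C}\,o_{xy}(d_x-d_y).
\]
\end{itemize}
In both cases $K_{xy}=-K_{yx}=\Ot(1/n)$ and $|\theta_u|\asymp1/n$. Let $H_\square$ be the $4$-cycle formed by the root, one free vertex of type $V$, and two free vertices of type $V'$.

\begin{proposition}[Expansion of the margins]\label{prop:exp}
For distinct $x,y\in V$,
\[
D(x,y)=R_x-R_y+K_{xy}+\Ot(n^{-3/2}),
\]
where $R_x=\rho_x+\Lambda_x+U_x$, with
\[
\Lambda_x=\sum_{w\in V\setminus\{x\}}\ \sum_{u\in\Gamma}\theta_u\xi_{ux}\xi_{uw},
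\qquad
U_x=\sum_Hu_H\,t_H(x).
\]
The last sum runs over the patterns with one root, not isolated, and $1\le v(H)\le4$. The coefficients $u_H$ are deterministic and do not depend on $x$. They are $O(1)$ for $v(H)\le2$ and $O(n)$ for $v(H)\in\{3,4\}$, and $u_{H_\square}\asymp n$.
\end{proposition}

\begin{proof}
We begin with $V=B$. Let $h_1\ge h_2\ge\cdots$ be the column heights of $\lambda$. The numbers of columns of height $h=1,2,\dots$ are independent geometric variables with means $1/(2^h-1)$. Hence
\begin{equation}\label{eq:consts}
\E\sum_jh_j=\alpha,\qquad
\E\sum_j\binom{h_j}2=\alpha',\qquad
\E\sum_{i<j}h_j(h_i-h_j)=\kappa .
\end{equation}
Restricting such expectations to $|\lambda|+|\mu|\le L$ changes them by $O(n^{-10})$. This is absorbed in the coefficients $u_H$ and in the error term.

Put $\chi_x=1$ if $x$ occupies a column of $\lambda$, put $\chi_x=-1$ if it occupies a column of $\mu$, and put $\chi_x=0$ otherwise. The weight $W$ does not depend on the order of the elements with $\chi=0$. Averaging over this order replaces $\sgn(x,y)$ by
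\[
\chi_x-\chi_y+r(x,y).
\]
Here $r$ is antisymmetric and vanishes when $\chi_x\chi_y=0$. It equals $\sgn(x,y)$ when $\chi_x=\chi_y\ne0$, and it equals $-1$ when $(\chi_x,\chi_y)=(1,-1)$.

\emph{Terms with one root.} Sum over the position of $x$. By Lemma~\ref{lem:trunc},
\[
n_B\langle W\chi_x\rangle=\sum_{v(H)\le4}c_Ht_H(x)+\Ot(n^{-5/2}).
\]
The bounded coefficient $c_H$ is the expected signed number of choices of a position and of a set $S$ with $H(S)=H$. This sum enters $D$ with the factor $M/\alpha$.

Suppose that the root of $H$ is isolated, and that $H$ has $j$ free vertices of type $B$. Let $t_H$ denote the average with the root deleted, and let $H^w$ be obtained by making the free vertex $w$ the root instead. According to whether a vertex is mapped to $x$ or not,
\begin{equation}\label{eq:reroot}
t_H=\Big(1-\frac j{n_B}\Big)t_H(x)+\frac1{n_B}\sum_{w\text{ free of type }B}t_{H^w}(x).
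\end{equation}
So, up to a term which does not depend on $x$, such a pattern contributes only terms $O(1)\,t_{H^w}(x)$. These go into $U_x$.

A column belongs to only one diagram. So the remaining patterns with $v\le2$ are an edge, a star with two leaves, and a path from the root to another vertex of type $B$, each on the $A$ side or on the $C$ side. On the $A$ side their coefficients are $\alpha$, $\alpha'$, and $2\alpha'$. For the path, we count ordered pairs of cells in one row and use the invariance of the law of $\lambda$ under transposition. On the $C$ side the signs are reversed.

The paths give $\Lambda_x$. The edges and the stars give $\rho_x$, up to a constant and terms of $U_x$, because $(d_x^-)^2=(1-1/n_A)t_{\rm star}(x)+1/n_A$, and similarly for $C$. The patterns with $v\in\{3,4\}$ go into $U_x$. The coefficient $c_{H_\square}$ converges to $\E\sum_{i\ne j}\binom{\min(h_i,h_j)}2>0$, so $u_{H_\square}\asymp n$.

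\emph{Terms with two roots.} In the same way,
\[
n_B(n_B-1)\langle Wr(x,y)\rangle=\sum_{v(H)\le2}c_Ht_H(x,y)+\Ot(n^{-3/2}).
\]
This sum enters $D$ with the factor $1/(2\alpha)+O(1/n)$. Exchanging the roots changes the sign of $c_H$, so symmetric patterns contribute nothing.

If only the root $y$ is isolated, the argument for~\eqref{eq:reroot} gives $t_H(x,y)=t_H(x)+\Ot(n^{-3/2})$. Such a pattern and its mirror image contribute a bounded multiple of $t_H(x)-t_H(y)$, which goes into $U_x-U_y$.

Up to exchanging the roots, two kinds of patterns remain.
\begin{itemize}
\item Two free vertices have the same type. One is joined to both roots, and the other only to $x$. On the $A$ side, $t_H(x,y)=o^-_{xy}d^-_x+\Ot(n^{-3/2})$. If $x,y$ occupy columns $i,j$, there are $\min(h_i,h_j)(h_i-1)$ choices of $S$. The coefficient is therefore
\[
\E\sum_{i<j}\big(h_j(h_i-1)-h_j(h_j-1)\big)=\kappa .
\]
On the $C$ side the columns are read backwards, and the coefficient is $-\kappa$.
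\item A vertex of type $A$ is joined to $x$, and a vertex of type $C$ to $y$. Then $t_H(x,y)=d^-_xd^+_y$, and the coefficient is $-\alpha^2$.
\end{itemize}
These patterns and their mirror images give $K_{xy}$.

For $V=C$, put $\chi_x=1$ if $x$ occupies a row of $\mu$, and $\chi_x=0$ otherwise. The same computation applies, with rows and columns exchanged. The edge, the star, and the path again have coefficients $\alpha$, $\alpha'$, and $2\alpha'$. Of the last two kinds of patterns, only the first occurs.
\end{proof}

We also record that majorities between different layers follow the order of the layers. If $y\in B$ precedes an element of $A$, then $\chi_y=1$. Lemma~\ref{lem:trunc} gives $\langle W\mathbf 1_{\chi_y=1}\rangle=\Ot(1/n)$, while there are at least $\eta^{-2}\mathcal N$ linear extensions. The same holds at the other boundary. So by~\eqref{eq:encode}, with high probability,
\begin{equation}\label{eq:layers}
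a\to b,\quad b\to c,\quad a\to c\qquad\text{for all }a\in A,\ b\in B,\ c\in C .
\end{equation}

In the next section we study the polynomials $R_x$ on scales smaller than $1/n$.

\section{Local law of the scores}\label{sec:llt}

It is convenient to smooth $R_x$ slightly. Let $(\zeta_x)$ be independent copies of a real variable which has all moments and whose characteristic function is supported in $[-1,1]$. For example, take a density proportional to $|\widehat h|^2$, with $h$ smooth and supported in $[-1/2,1/2]$. The $\zeta_x$ are taken independent of the poset. The \emph{score} of $x$ is
\[
S_x=R_x+n^{-1.1}\zeta_x .
\]
Put $\sigma^2=4\beta^2$ if $V=B$, and $\sigma^2=8\beta^2$ if $V=C$. By~\eqref{eq:sizes},
\[
|V|\sum_{u\in\Gamma}\theta_u^2=\sigma^2+O(n^{-1/2}).
\]
Let $\varphi_\sigma$ be the centred Gaussian density with variance $\sigma^2$.

\begin{theorem}[Local limit theorem]\label{thm:llt}
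Fix $k$ and distinct elements $x_1,\dots,x_k\in V$, and let $\Gc$ be generated by their rows. With overwhelming probability, the conditional density of $(S_{x_1},\dots,S_{x_k})$ given $\Gc$ differs from
\[
\prod_{i=1}^k\varphi_\sigma(s_i-\rho_{x_i})
\]
by at most $n^{-1/10}$, uniformly in $s\in\mathbb R^k$.
\end{theorem}

\begin{proof}
Call $x_1,\dots,x_k$ \emph{marked}. Write $R=(R_{x_i})_i$, $\rho=(\rho_{x_i})_i$, and $\xi_u=(\xi_{ux_i})_i$, and put
\[
\Phi(t)=\E\big(e^{it\cdot(R-\rho)}\mid\Gc\big),\qquad\delta=\frac1{10k}.
\]
We shall prove that, with overwhelming probability,
\begin{align}
\Phi(t)&=e^{-\sigma^2|t|^2/2}+O(n^{-0.35})&&\text{for all }|t|\le n^\delta,\label{eq:major}\\
|\Phi(t)|&\le n^{-2k}&&\text{for all }n^\delta\le|t|\le\sqrt k\,n^{1.1}.\label{eq:minor}
\end{align}
The smoothing multiplies $\Phi(t)$ by a factor of modulus at most $1$. This factor is $1+O(|t|n^{-1.1})$, and it vanishes for $|t|>\sqrt k\,n^{1.1}$. So the theorem follows from these two bounds by Fourier inversion.

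\emph{Small frequencies.} The term $U_{x_i}$, and the terms of $\Lambda_{x_i}$ with $w$ marked, are $\Ot(n^{-1/2})$. Removing them changes $\Phi(t)$ by at most $|t|n^{-0.45}$, with overwhelming probability. What remains has conditional characteristic function
\[
\prod_{u\in\Gamma}\cos(\theta_u\,t\cdot\xi_u)^{|V|-k}.
\]
We have $(|V|-k)\sum_u\theta_u^2\xi_{ux_i}\xi_{ux_j}=\sigma^2\mathbf 1_{i=j}+\Ot(n^{-1/2})$. Expanding $\log\cos$ now gives~\eqref{eq:major}.

\emph{A decomposition for the other frequencies.} Let $T$ be a set of $m$ unmarked elements of $V$. We use all unmarked elements if $|t|\le n^{0.4}$, and a fixed set of size $m=\lceil n^{0.3}\rceil$ otherwise. Let $\Hc\supset\Gc$ be generated by the signs which are not incident to $T$. Sorting the monomials of $R$ according to whether they meet zero, one, or several elements of $T$ gives
\[
R=R^\circ+\sum_{w\in T}F_w+I .
\]
The vector $R^\circ$ is $\Hc$-measurable. Given $\Hc$, the vectors $F_w$ are independent and identically distributed, and $F_w$ is a function of the row of $w$.

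The monomials of $t_H(x)$ have coefficients $O(n^{-v})$, where $v=v(H)$. Among them, $O(m^2n^{v-2})$ meet two elements of $T$, and this can only happen when $v\ge3$. Likewise, $O(n^{v-1})$ of them meet a given $w\in T$. By orthogonality, \eqref{eq:bonami}, and the bounds on $u_H$,
\begin{equation}\label{eq:FI}
I=\Ot(mn^{-3/2}),\qquad
F_w=\sum_{u\in\Gamma}\theta_u\xi_{uw}\,\xi_u+F_w'+F_w'' .
\end{equation}
Here $F_w'=\Ot(n^{-1})$ comes from the patterns with $v=3$, and $F''_w=\Ot(n^{-3/2})$ comes from the others.

Fix $\eps=\min(\delta/2,1/200)$. We work on an $\Hc$-measurable event of overwhelming probability, on which the following hold. The conditional moments of $I$, $F'_w$, and $F''_w$, up to a large fixed order, satisfy these bounds with an extra factor $n^\eps$. Each vector of $\{\pm1\}^k$ equals $\xi_u$ for $\Omega(n)$ elements $u\in V'$.

Put $f(t)=\E(e^{it\cdot F_w}\mid\Hc)$. We claim that
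\begin{equation}\label{eq:gap}
1-|f(t)|=
\begin{cases}
\Omega\big(\min(|t|^2/n,1)\big)&\text{if }n^\delta\le|t|\le n^{0.99},\\
\Omega(n^{-0.02})&\text{if }n^{0.99}\le|t|\le\sqrt k\,n^{1.1}.
\end{cases}
\end{equation}

In the first range all the numbers $\theta_u\,t\cdot\xi_u$ are $o(1)$, and $\Omega(n)$ of them have modulus $\Omega(|t|/n)$. Hence
\[
|f(t)|\le\prod_{u\in\Gamma}|\cos(\theta_u\,t\cdot\xi_u)|+2|t|n^{-1+\eps}
\le e^{-\Omega(|t|^2/n)}+2|t|n^{-1+\eps}.
\]
The last term is $o(\min(|t|^2/n,1))$, which proves this case.

In the second range we use the $4$-cycle. Removing $F''_w$ changes $f(t)$ by $O(n^{-0.39})$. The remaining phase $\Pi$ is a polynomial of degree at most $2$ in the row of $w$. For distinct $u,u'\in V'$, the monomial $\xi_{uw}\xi_{u'w}$ arises only from $H_\square$ and from the path of length $3$ which starts at the root. Its coefficient is
\[
\sum_{i=1}^kt_i\big(\gamma\,\xi_{ux_i}\xi_{u'x_i}+\gamma'(\xi_{ux_i}+\xi_{u'x_i})\big),
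\qquad\gamma\asymp n^{-2},\quad\gamma'=O(n^{-2}).
\]
As $(\xi_u,\xi_{u'})$ ranges over all pairs of sign vectors, this expression has mean square $(\gamma^2+2\gamma'^2)|t|^2$. So for some pair its value $\gamma_*$ satisfies $|\gamma_*|\asymp|t|n^{-2}$.

Choose disjoint sets $J,J'\subset V'$, of the same size $q\asymp n$, on which $\xi_u$ takes these two values. Condition on the signs $\xi_{uw}$ with $u\notin J\cup J'$. Then $\Pi$ equals
\[
\gamma_*\Big(\sum_{u\in J}\xi_{uw}\Big)\Big(\sum_{u\in J'}\xi_{uw}\Big)
\]
plus a function of the signs indexed by $J$ and a function of the signs indexed by $J'$. Two applications of the Cauchy--Schwarz inequality remove these two functions, and give
\[
|\E e^{i\Pi}|^4\le\E\,e^{i\gamma_*\Sigma\Sigma'}=\E\cos(\gamma_*\Sigma')^{2q},
\]
where $\Sigma$ and $\Sigma'$ are independent sums of $2q$ uniform signs. With probability bounded away from $0$, we have $\sqrt q\le|\Sigma'|\le2\sqrt q$. In that case $\gamma_*\Sigma'=o(1)$, and
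\[
\cos(\gamma_*\Sigma')^{2q}\le e^{-q^2\gamma_*^2}\le e^{-\Omega(n^{-0.02})}.
\]
This proves~\eqref{eq:gap}.

\emph{Conclusion.} With our two choices of $m$, we have throughout the range of~\eqref{eq:minor}
\[
m\,(1-|f(t)|)=\Omega(n^\delta),\qquad|t|\,mn^{-3/2}=O(n^{-0.1}).
\]
Replace $e^{it\cdot I}$ by its Taylor polynomial of degree $j-1$, where $j$ is a large constant. By~\eqref{eq:FI}, the remainder has conditional mean $O(n^{-0.09j})$.

The Taylor polynomial is a sum of $n^{O(1)}$ monomials with coefficients $n^{O(1)}$, and each monomial meets at most $4j$ elements of $T$. Integrating over the rows of the other elements of $T$ bounds the contribution of each monomial by $n^{O(1)}|f(t)|^{m-4j}$, which is negligible. For $j$ large enough, it follows that $|\E(e^{it\cdot R}\mid\Hc)|\le n^{-3k}$.

Finally, with overwhelming probability, the excluded $\Hc$-event has conditional probability at most $n^{-3k}$ given $\Gc$. This proves~\eqref{eq:minor}.
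\end{proof}

Put $\ell_x=\sum_{u\in A}\xi_{ux}-\sum_{u\in C}\xi_{ux}$ if $V=B$, and $\ell_x=\sum_{u\in B}\xi_{ux}$ if $V=C$. By~\eqref{eq:sizes} and Proposition~\ref{prop:exp},
\begin{equation}\label{eq:rough}
\rho_x=\ell_x+\Ot(1),\qquad S_x=\rho_x+\Ot(1).
\end{equation}
The $\ell_x$ are independent, and each takes any given value with probability $O(n^{-1/2})$. So if $k$ distinct elements are split into $j$ groups, then for fixed $\eps>0$,
\begin{equation}\label{eq:close}
\Prob\big(\text{the $\rho_x$ differ by at most $3n^\eps$ within each group}\big)
=O\big(n^{(\eps-1/2)(k-j)}\big).
\end{equation}

\begin{corollary}\label{cor:cluster}
Split $k$ distinct elements of $V$ into $j$ groups, and let $n^{-2}\le w\le1$. The probability that the scores differ by at most $w$ within each group is at most $n^{o(1)}(wn^{-1/2})^{k-j}$.
\end{corollary}

\begin{proof}
By~\eqref{eq:rough} we may assume that $|S_x-\rho_x|\le n^\eps$ for these elements. Then the event in~\eqref{eq:close} must hold. Given the rows, the vector of scores must lie in a set of volume $O(n^{j\eps}w^{k-j})$, and its density is bounded by Theorem~\ref{thm:llt}. Since $\eps>0$ is arbitrary, the result follows.
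\end{proof}

We are now ready to count cycles.

\section{Scores, triangles, and the Poisson law}\label{sec:poisson}

Put
\[
\widehat D(x,y)=S_x-S_y+K_{xy},\qquad\tau=n^{-1.09}.
\]
By~\eqref{eq:encode} and Proposition~\ref{prop:exp}, the following holds with high probability, for all distinct $x,y\in V$:
\begin{equation}\label{eq:sandwich}
\widehat D(x,y)>\tau\ \Longrightarrow\ x\to y,
\qquad
p(x,y)\ge\tfrac12\ \Longrightarrow\ \widehat D(x,y)\ge-\tau .
\end{equation}
To deal with ties, define a \emph{weak cycle} to be a cyclic sequence of at least three distinct elements in which $p(x,y)\ge1/2$ at each step from $x$ to $y$.

\begin{lemma}\label{lem:where}
With high probability, every weak cycle has length $3$ and lies in $B$, and weak cycles with different sets of elements are disjoint.
\end{lemma}

\begin{proof}
By~\eqref{eq:layers}, a weak cycle lies in one layer. By~\eqref{eq:sandwich} and $K_{xy}=\Ot(1/n)$, each of its steps increases the score by at most $w=n^{-0.9}$. Sort its elements by score. Each gap between consecutive scores is crossed upwards by some step, so each gap is at most $w$.

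In $B$, a weak cycle of length at least $4$ therefore gives four elements whose scores differ by at most $4w$. So do two intersecting weak triangles with different sets of elements. By Corollary~\ref{cor:cluster}, the expected number of such quadruples is at most
\[
n^{4+o(1)}(n^{-1.4})^3=o(1).
\]

In $C$ the correction is smaller. By~\eqref{eq:rough}, we may assume that $|S_x-S_y|\le w$ implies $|d_x-d_y|\le n^{-0.99}$. Since $o_{xy}=\Ot(n^{-1/2})$, this gives $|K_{xy}|\le n^{-1.4}$. So each step of a weak cycle increases the score by at most $2\tau$, and the cycle contains three elements whose scores differ by at most $4\tau$. The expected number of such triples is at most
\[
n^{3+o(1)}(n^{-1.59})^2=o(1).
\]
The layer $A$ is handled by reversing the order.
\end{proof}

From now on $V=B$ and $\sigma=2\beta$. Let $Z^-$ count the three-element subsets of $B$ which have a cyclic orientation with all three values of $\widehat D$ larger than $\tau$. Let $Z^+$ count those which have one with all three values at least $-\tau$.

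For a triple $x,y,z$, the scores cancel in the sum of these three values. The sum is
\[
\Theta=K_{xy}+K_{yz}+K_{zx},
\]
which depends only on the three rows. We also put
\[
\psi(r_1,r_2,r_3)=\int_{\mathbb R}\prod_{i=1}^3\varphi_\sigma(s-r_i)\,ds,
\qquad
I_n=\frac12\,\E\big[\Theta^2\,\psi(\rho_x,\rho_y,\rho_z)\big].
\]
The function $\psi$ is bounded, Lipschitz, and invariant under common translations. It has Gaussian decay in the differences of its arguments.

\begin{lemma}\label{lem:disjoint}
Fix $r\ge1$ and $r$ disjoint triples in $B$. The probability that all of them are counted by $Z^+$ is $I_n^r+o(n^{-3r})$. The same holds for $Z^-$.
\end{lemma}

\begin{proof}
Fix $0<\eps<1/(100r)$, and condition on the $3r$ rows. We may assume that all the relevant $|K_{xy}|$ are at most $n^{-1+\eps}$.

The set of triples of positive numbers with sum $a>0$ projects onto a plane triangle of area $a^2/2$. Hence a given triple is counted exactly when $(S_x-S_y,S_y-S_z)$ belongs to a region of area
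\[
\Theta^2/2+O(\tau|\Theta|+\tau^2)=\Theta^2/2+O(n^{-2.08}).
\]
This region lies within $O(n^{-1+\eps})$ of the origin.

Apply Theorem~\ref{thm:llt} with $k=3r$. We may restrict to $|S_x-\rho_x|\le n^\eps$ for all the marked elements, at negligible cost under both the true law and the Gaussian law. The set over which we integrate then has volume $O(n^{(-2+3\eps)r})$. Under the Gaussian law the triples are independent, and the density of the two differences on the region is $\psi(\rho_x,\rho_y,\rho_z)+O(n^{-1+\eps})$. So the conditional probability is
\[
\prod_{\text{triples}}\tfrac12\Theta^2\psi(\rho_x,\rho_y,\rho_z)
+O\big(n^{-2r-0.08+3r\eps}\big).
\]

Both the conditional probability and the product are negligible unless the $\rho$'s differ by at most $3n^\eps$ within each triple. By~\eqref{eq:close}, this last event has probability $O(n^{-r+2r\eps})$. The expected error is therefore $O(n^{-3r-0.08+5r\eps})=o(n^{-3r})$. The factors of the product are independent, so its expectation is $I_n^r$.
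\end{proof}

It remains to evaluate $I_n$. The sum over $k$ in Definition~\ref{def:nu} appears at this point, because the leading term $\ell_x$ of the score lies on a lattice.

\begin{lemma}\label{lem:mean}
Under~\eqref{eq:sizes}, we have $\binom{n_B}3I_n\to\nu(g)$.
\end{lemma}

\begin{proof}
Index the triple by $1,2,3$. Let $X_i$ and $Y_i$ be the sums of row $i$ over $A$ and over $C$, so that $\ell_i=X_i-Y_i$. Put
\[
p_i=\frac{\ell_i}{\sqrt{2M}},\qquad q_i=\frac{X_i+Y_i}{\sqrt{2M}},\qquad
Q=\sum_{i<j}(q_i-q_j)^2,\qquad\omega=2\beta p_1-g_n .
\]
Since $n_A=M(1+g_n/\sqrt{2M})$ and $n_C=M(1-g_n/\sqrt{2M})$, the definition of $\rho$ gives
\begin{equation}\label{eq:rho}
\rho_i=\ell_i+(2\beta p_i-g_n)q_i+\Ot(n^{-1/2}).
\end{equation}
Fix $\eps=0.01$, and let $\mathcal C$ be the event that all the $|\ell_i-\ell_j|$ are at most $n^\eps$. It has probability $O(n^{-1+2\eps})$. Its complement contributes a negligible amount to all the expectations below.

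Condition on the six sums $X_i,Y_i$. The overlap $o^-_{ij}$ then has mean $d^-_id^-_j$ and variance
\[
\frac{(1-(d^-_i)^2)(1-(d^-_j)^2)}{n_A-1},
\]
and the same holds for $o^+_{ij}$ with $C$ in place of $A$. The six overlaps are pairwise uncorrelated. Indeed, given row $2$, the variables $o^-_{12}$ and $o^-_{23}$ are independent, and their means depend only on the sums. The other pairs are similar or independent.

On $\mathcal C$ we have
\[
d^\pm_i-d^\pm_j=\frac{q_i-q_j}{\sqrt{2M}}+\Ot(n^{-1+\eps}).
\]
In particular, the three numbers $d^-_i-d^+_i$ agree up to $\Ot(n^{-1+\eps})$. The cyclic sum of $d^-_id^+_j-d^+_id^-_j$ would vanish if they were equal, so it is $\Ot(n^{-3/2+\eps})$. The conditional mean of $\Theta$ is therefore $\Ot(n^{-3/2+\eps})$. Adding the conditional variance, we obtain on $\mathcal C$
\[
\E(\Theta^2\mid X,Y)=\Big(\frac{\kappa}{2\alpha M}\Big)^2Q+\Ot(n^{-5/2+2\eps}).
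\]
Together with~\eqref{eq:rho}, this gives
\begin{equation}\label{eq:In}
I_n=\frac12\Big(\frac{\kappa}{2\alpha M}\Big)^2
\E\big[Q\,\psi(\ell_1+\omega q_1,\ \ell_2+\omega q_2,\ \ell_3+\omega q_3)\big]+o(n^{-3}).
\end{equation}

The variable $\ell_i$ lies on a lattice of span $2$. Given $\ell_i$, the sum $X_i+Y_i$ lies on a lattice of span $4$. Write $\varphi=\varphi_1$. By the de Moivre--Laplace theorem, an admissible value of $(p_i,q_i)$ has probability
\[
(1+o(1))\,\frac{2\varphi(p_i)}{\sqrt{2M}}\cdot\frac{4\varphi(q_i)}{\sqrt{2M}},
\]
uniformly for $|p_i|,|q_i|\le n^{\eps/8}$. The other values have negligible total probability.

Write $\ell_2=\ell_1+2j$ and $\ell_3=\ell_1+2j'$. On $\mathcal C$, both $\varphi(p_2)$ and $\varphi(p_3)$ equal $(1+o(1))\varphi(p_1)$. For fixed $j,j'$, the sum over the other variables is a Riemann sum, and Gaussian decay makes the tails uniformly small. Hence $2M$ times the expectation in~\eqref{eq:In} converges to
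\begin{equation}\label{eq:limit}
\int_{\mathbb R}\varphi(p)^3\;\E_q\big[Q\,\Psi\big((2\beta p-g)q\big)\big]\,dp .
\end{equation}
Here $q$ is a standard Gaussian vector in $\mathbb R^3$, and
\[
\Psi(y)=4\sum_{j,j'\in\mathbb Z}\psi(y_1,\,y_2+2j,\,y_3+2j').
\]

Poisson summation gives $2\sum_j\varphi_\sigma(s-2j)=\sum_{k\in\mathbb Z}e^{-\pi^2\sigma^2k^2/2}e^{i\pi ks}$. Since $\sigma=2\beta$, it follows that
\[
\Psi(y)=\sum_{\substack{k\in\mathbb Z^3\\k_1+k_2+k_3=0}}e^{-2\pi^2\beta^2|k|^2}e^{-i\pi k\cdot y}.
\]
Now $Q$ is three times the squared norm of the projection of $q$ on the plane of sum zero, and $k$ lies in this plane. So, for real $\omega$,
\[
\E_q\big[Qe^{-i\pi\omega k\cdot q}\big]=6(1-u)e^{-u},\qquad u=\pi^2\omega^2|k|^2/2 .
\]
Finally, $2\pi\sqrt3\,\varphi(p)^3$ is the density of $G/\sqrt3$. Thus~\eqref{eq:limit} equals $\frac{6}{2\pi\sqrt3}\,\nu(g)/\nu_0$. Since $n_B\sim2M$, the proof ends with the identity
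\[
\frac{(2M)^3}{6}\cdot\frac12\Big(\frac{\kappa}{2\alpha M}\Big)^2\cdot\frac1{2M}\cdot\frac6{2\pi\sqrt3}
=\frac{\kappa^2}{4\pi\sqrt3\,\alpha^2}=\nu_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the method of moments, still under~\eqref{eq:sizes}. The $r$-th factorial moment of $Z^\pm$ is a sum over ordered $r$-tuples of distinct triples. By Lemmas~\ref{lem:disjoint} and~\ref{lem:mean}, the tuples of disjoint triples contribute $\nu(g)^r+o(1)$.

Any other tuple covers $k\le3r$ elements, which form $j$ connected components with $k\ge3j+1$. If all its triples are counted, then, outside an event of negligible probability, the scores within each component differ by $O(n^{-1+\eps})$. By Corollary~\ref{cor:cluster}, such tuples contribute at most
\[
n^{k+o(1)}\big(n^{-3/2+\eps}\big)^{k-j}\le n^{-1/2+3r\eps+o(1)},
\]
which tends to $0$ when $\eps$ is small.

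So $Z^-$ and $Z^+$ both converge in law to a Poisson variable with mean $\nu(g)$. Moreover $Z^-\le Z^+$ and $\E(Z^+-Z^-)\to0$, so they are equal with high probability. By~\eqref{eq:sandwich} and Lemma~\ref{lem:where}, with high probability $Z_n=Z^-=Z^+$, and all weak cycles are disjoint majority cycles of length $3$.

If $x\to y\to z$ holds but $x\to z$ does not, then $x,y,z$ form a weak cycle. Conversely, a majority cycle contradicts transitivity. This proves the first assertion under~\eqref{eq:sizes}.

These conclusions hold along every sequence of layer sizes satisfying~\eqref{eq:sizes}, and $\nu$ is continuous. They therefore hold uniformly when $n_B-n/2$ and $g_n$ stay in bounded sets. In the unconditioned model, $n_B-n/2$ is tight and $g_n$ converges in law to a standard Gaussian variable. Averaging over the layer sizes proves both assertions.
\end{proof}

\section{Conclusion and further work}

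Kislitsyn's transitivity statement holds for about $98.35\%$ of all large posets, and it fails for the others. When it fails, it typically does so on a single triple of the middle layer. The two outer layers contain no cycle, because close scores there force close degrees, and this makes the correction $K_{xy}$ too small. In the middle layer, a difference in lower degrees can be compensated by a difference in upper degrees, and the correction survives.

The cycles of a typical poset are also extremely weak. The three values of $\widehat D$ around a cycle have sum $\Theta=\Ot(1/n)$. So for every fixed $\eps>0$, with high probability, each arc $x\to y$ of a cycle satisfies $p(x,y)<1/2+n^{-3+\eps}$.

We have not obtained a rate of convergence, which would be needed to compare the limit with the enumerations in~\cite{DDD,Gup}. It would also be interesting to know the frequency of cycles in random interval orders and random two-dimensional orders, where no layered description is available.

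\end{document}
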